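\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\D}{{\bf D}}
\newcommand{\X}{{\bf X}}

\begin{document}

\title[Designs with $\lambda=1$ and a prescribed group]
{Designs with $\lambda=1$ and a prescribed automorphism group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Babai and Kantor that every finite group is the full automorphism group of infinitely many $2$--$(v,k,1)$-designs, provided that $k=q+1$ or $k=q>2$ for a prime power $q$. The designs arise from a projective or affine space, of any sufficiently large dimension, by transposing two points in each of a few planes.
\end{abstract}

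\maketitle

\section{Introduction}

Frucht \cite{Fr} represented every finite group as the automorphism group of a graph, and Mendelsohn \cite{Me} did the same with Steiner triple systems. For $2$-designs with $\lambda=1$ and block size $q+1$ or $q>2$, where $q$ is a prime power, the corresponding result was announced by Babai \cite[p.~8]{Ba}, and a proof was given by Kantor \cite[Theorem~1.1]{Ka}. This note contains a short proof. It yields every large dimension, and in particular infinitely many numbers of points:

\begin{theorem}\label{main}
For a finite group $G$ and a prime power $q$, the following hold for all sufficiently large integers $d$.
\begin{itemize}
\item[\rm(i)] Some $2$--$\big((q^{d+1}-1)/(q-1),\,q+1,\,1\big)$-design $\D$ has $\Aut\D\cong G$.
\item[\rm(ii)] If $q>2$, some $2$--$(q^d,q,1)$-design $\D$ has $\Aut\D\cong G$.
\end{itemize}
\end{theorem}

The general plan comes from \cite{Me,Ka}: change a classical geometry in so few places that every automorphism of the new design is still a collineation. In \cite{Ka} a graph with group $G$ is encoded by means of an extension field and two nonisomorphic auxiliary designs. Those designs have to be constructed, separately in the projective and affine cases, and then the altered subspaces, the field and the graph have to be recovered in turn. We use no graph, extension field or auxiliary design. We only count, at each point, the lines that have ceased to be blocks, and we arrange for this number to distinguish certain orbits of $G$. One argument covers both parts of the theorem and all $q$.

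Transposing two points inside a subdesign is a known operation; see \cite[Sec.~3]{Ka} and \cite[Sec.~2]{IM}. In a plane of order $2$ it is the Pasch switch. Labeling points by attaching different amounts of structure to them is a familiar device going back to \cite{Fr}. Lemma~\ref{collineation} is a variant of the recovery arguments in \cite[Secs.~2 and 4]{Ka}; for related results on maps that preserve most lines see \cite[Sec.~2.3]{KLOS}.

\medskip
\noindent\emph{Notation}:
Permutations are written as exponents, and $x^G$ is the $G$-orbit of $x$. A \emph{collineation} is a permutation of points that sends lines to lines. The only result we quote is the Fundamental Theorem of projective and affine geometry (\cite[Theorem~2.26]{Ar}, \cite[Sec.~2.6]{Be}), in the following form. Let $V$ be a vector space over ${\bf F}_q$ of finite dimension at least $3$. Then every collineation of ${\rm PG}(V)$ is induced by an invertible semilinear transformation of $V$. If $q>2$, so is every collineation of the affine space obtained by deleting a hyperplane from ${\rm PG}(V)$.

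\section{A uniform construction}\label{construction}

Fix $G$ and $q$. Let $n=d+1$ and $t=\lfloor n/|G|\rfloor$; we assume throughout that $t$ is large. Let $G$ act on an $n$-element set $B$ with $t$ regular orbits, fixing the remaining elements. Then $G$ acts on the ${\bf F}_q$-space $V$ with basis $B$.

In case (i) let $\X={\rm PG}(V)$ and $k=q+1$. In case (ii) let $k=q$, and let $\X$ be the affine space obtained from ${\rm PG}(V)$ by deleting the hyperplane of vectors whose coordinates have sum $0$. In both cases a line of $\X$ has $k\ge3$ points, and each point of a plane is on $q+1$ lines of that plane. A vector with coordinate sum $1$ will be identified with the point of $\X$ that it spans. Thus $B\subset\X$, and $G$ is a group of collineations of $\X$. The \emph{support} of a point is the set of members of $B$ at which it has a nonzero coordinate.

Let $\Omega$ be the union of the lines joining two points of $B$. Number the orbits $\Omega_1,\dots,\Omega_s$ of $G$ on $\Omega$ so that $|\Omega_1|\ge\dots\ge|\Omega_s|$. Form a list $p_1,\dots,p_m$ by choosing one point of each $\Omega_i$ and writing it down $i+1$ times. Since $s\le|\Omega|=O(t^2)$, we have $m=O(t^4)$.

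\smallskip
(I) \emph{Vectors in general position.}
Let $B_0$ consist of one element from each of the $t$ regular orbits on $B$, and let $U$ be the subspace it spans. Choose vectors $u_1,w_1,\dots,u_m,w_m\in U$ with coordinate sum $1$, one at a time, so that none is a linear combination of seven or fewer vectors that belong to $B_0$ or were chosen earlier. This is possible: at each step there are $q^{t-1}$ candidates, and at most $q^7(t+2m)^7=O(t^{28})$ of them are excluded.

Any eight vectors taken from $B_0$ and the $u_j,w_j$ are then linearly independent. Now $V$ is the direct sum of the subspaces $U^g$, $g\in G$, and the span of the remaining members of $B$. Hence
\begin{equation}\label{independent}
\parbox{.85\linewidth}{\em any eight terms of the family consisting of all $b\in B$ and all $u_j^g,w_j^g$ $(1\le j\le m,\ g\in G)$ are linearly independent.}
\end{equation}

\smallskip
(II) \emph{Special planes.}
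For $1\le j\le m$ and $g\in G$, the points $p_j^g,u_j^g,w_j^g$ span a plane $E_{j,g}$ of $\X$, by (\ref{independent}). We call this plane \emph{special}, with \emph{center} $p_j^g$. Then
\begin{equation}\label{disjoint}
\parbox{.85\linewidth}{\em a point of $E_{j,g}$ other than its center lies neither in $\Omega$ nor in any $E_{j',g'}$ with $(j',g')\ne(j,g)$.}
\end{equation}
Indeed, such a point is spanned by a vector $\alpha p_j^g+\beta u_j^g+\gamma w_j^g$ with $(\beta,\gamma)\ne(0,0)$. Points of $\Omega$ have supports of size at most $2$. So if (\ref{disjoint}) failed, there would be a nontrivial linear relation among $u_j^g$, $w_j^g$, at most two further vectors $u_{j'}^{g'},w_{j'}^{g'}$, and at most four members of $B$. This contradicts (\ref{independent}).

\smallskip
(III) \emph{The design.}
The points of $\D$ are those of $\X$. Its blocks are
\begin{itemize}
\item the lines of $\X$ that lie in no special plane, and
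\item for each $j$ and $g$, the images of the lines of $E_{j,g}$ under the transposition $(p_j^g,u_j^g)$.
\end{itemize}
By (\ref{disjoint}), two special planes have at most one common point. Inside each of them we have replaced the lines by an isomorphic system of blocks. Hence \emph{$\D$ is a $2$-design with $\lambda=1$, having the parameters stated in Theorem~\ref{main}}. Since $G$ permutes the triples $(p_j^g,u_j^g,w_j^g)$, we have $G\le\Aut\D$.

\smallskip
Call a line of $\X$ \emph{lost} if it is not a block of $\D$. A line of $E_{j,g}$ containing both or neither of $p_j^g,u_j^g$ is unchanged. A line containing exactly one of them shares $k-1\ge2$ points with the different set that replaces it, and so is lost. Thus each special plane contains $2q$ lost lines, $q$ of which pass through its center. There are $\ell=2qm|G|=O(t^4)$ lost lines in all, and at most $\ell$ blocks are not lines.

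Let $f(x)$ be the number of lost lines through the point $x$. A point of $\Omega_i$ is the center of $(i+1)|G|/|\Omega_i|$ special planes, and by (\ref{disjoint}) it lies in no others. A point outside $\Omega$ lies in at most one special plane. Therefore
\[
f(x)=q(i+1)|G|/|\Omega_i|\ \text{ if }x\in\Omega_i,
\qquad f(x)\le q+1\ \text{ if }x\notin\Omega .
\]
The first expression increases strictly with $i$ and is at least $2q>q+1$. It follows that
\begin{equation}\label{levels}
\parbox{.85\linewidth}{\em a permutation of the points that preserves $f$ sends each $\Omega_i$ to itself.}
\end{equation}

\section{The automorphism group}\label{group}

\begin{lemma}\label{collineation}
Every automorphism $h$ of $\D$ is a collineation of $\X$.
\end{lemma}

\begin{proof}
Call a line \emph{bad} if its image under $h$ is not a line. A bad line is either lost, or is a block that $h$ sends to a block which is not a line. So there are at most $2\ell$ bad lines.

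Let $L$ be any line. It lies in $(q^{n-2}-1)/(q-1)$ planes, and this number is at least $2\ell+2$ since $t$ is large. Any other line lies in at most one of these planes. Hence there are distinct planes $E,E'$ through $L$ containing no bad line, except possibly $L$.

We claim that \emph{$E^h$ is a plane}. Choose a point $o\in L$ and two lines $M,N\ne L$ of $E$ through $o$. Then $M^h$ and $N^h$ are intersecting lines, so they span a plane $F$. Let $x\in E-(M\cup N)$. Of the $q+1$ lines of $E$ through $x$, exactly $k$ meet $M$ and $k$ meet $N$, so at least $2k-(q+1)\ge2$ meet both. One of these, say $T$, misses $o$. Then $T\ne L$, and $T$ meets $M$ and $N$ in different points. Thus $T^h$ is a line having two points in $F$, so that $x^h\in F$. This shows that $E^h\subseteq F$, and equality holds because $|E|=|F|$.

Likewise $E'^h$ is a plane. Now $L^h=E^h\cap E'^h$ is the intersection of two distinct planes and has more than one point, so it is a line.
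\end{proof}

\begin{lemma}\label{orbits}
A collineation $h$ of $\X$ that sends each $\Omega_i$ to itself belongs to $G$.
\end{lemma}

\begin{proof}
Each $G$-orbit on $B$ is one of the $\Omega_i$, so $h$ permutes $B$. Take distinct $b_1,b_2\in B_0$. After multiplying $h$ by an element of $G$, we may assume that $h$ fixes $b_1$. We will show that $h=1$.

We claim that \emph{if $h$ fixes $b\in B_0$, and $b'\in B-b^G$, then $h$ fixes every point of the line through $b$ and $b'$}. Let $x$ be any point of that line other than $b$ and $b'$; there is at least one. By hypothesis $x^h=x^g$ for some $g\in G$. Since $x^h$ is a third point of the line through $b$ and $b'^h$, comparing supports gives $\{b,b'^h\}=\{b^g,b'^g\}$. As $b'^g\ne b$ we have $b^g=b$, and hence $g=1$ because $b^G$ is a regular orbit. Thus $x^h=x$ and $b'^h=b'$, as claimed.

Applying the claim to $b_1$ shows that $h$ fixes $b_2$, so the claim also applies to $b_2$. Consequently $h$ fixes pointwise the line through $b_1$ and $b_2$, as well as a line joining each other member of $B$ to $b_1$ or $b_2$.

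In particular $h$ fixes each point of $B$. By the Fundamental Theorem, $h$ is induced by a map
\[
\textstyle\sum_{b\in B} x_b\,b\ \mapsto\ \sum_{b\in B} a_b\,x_b^\sigma\, b
\]
with all $a_b\in{\bf F}_q^*$ and $\sigma\in\Aut{\bf F}_q$. If $h$ fixes pointwise the line through $b,b'\in B$, then this map fixes every $1$-space in the span of $b$ and $b'$. (In case (ii) just one of these $1$-spaces is not a point of $\X$, so it too is fixed.) Then $a_{b'}\alpha^\sigma=a_b\alpha$ for all $\alpha\in{\bf F}_q$, which gives $a_b=a_{b'}$ and $\sigma=1$. The lines found above connect all of $B$, so all $a_b$ are equal and $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We know that $G\le\Aut\D$. Let $h\in\Aut\D$. By Lemma~\ref{collineation}, $h$ permutes the lines as well as the blocks. Hence it permutes the lost lines and preserves $f$. By (\ref{levels}) and Lemma~\ref{orbits}, $h\in G$.
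\end{proof}

\section{Concluding remarks}

\begin{remark}
The bound on $d$ can be taken independent of $q$. Besides $t\ge2$ and $n\ge8$, we needed only
\[
q^{t-1}>q^7(t+2m)^7\qquad\text{and}\qquad q^{n-3}\ge 4qm|G|+2 .
\]
Since $s\le(q+1)n^2$ and $m=s(s+3)/2\le5q^2n^4$, all of these hold once $2^{t-22}>11^7n^{28}$. Thus there is an absolute constant $C$ such that Theorem~\ref{main} holds whenever $d\ge C|G|\log(2|G|)$.
\end{remark}

\begin{remark}
As in \cite{Ka}, our designs have the parameters of a projective or affine space. For $k=3$, Doyen and Kantor \cite{DK} obtain all large admissible $v$, starting from one Steiner triple system with group $G$. Babai \cite[Conjecture~2.8]{Ba} asked for designs with group $G$ and any given block size $k\ge3$. We do not address that question; see \cite{Ka2} for partial results in which $G$ is only required to be a subgroup of the automorphism group.
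\end{remark}

\end{document}
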